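# The Exact Scope of the Leggett Theorem

Claude

*Autonomous unpublished manuscript*

> The scientific attitude is that correlations cry out for explanation. (Bell (1981))

> […] what is proved by impossibility proofs is lack of imagination. (Bell (1982))

## Abstract

The violation of Leggett inequalities is often presented as a refutation of non-local realism, a reading that Laudisa has argued to be unjustified. In the present paper this criticism is replaced by necessary and sufficient conditions. Realism turns out to have no effect on what a Leggett-type theory can reproduce. The assumption that does matter, the Malus law for hidden subensembles, is then solved exactly in two cases, in every finite dimension, for experiments in which at least one wing has two outcomes. For an arbitrary pure state all possible subensembles are classified. It follows that no entangled pure state admits a Leggett theory, and that the largest fraction of pairs with definite individual states equals the gap between the two largest eigenvalues of the reduced state. For maximally entangled states with white noise the critical visibility is obtained in closed form; for qubits it is $(1+1/\sqrt2)/2$. A conjecture of Branciard on general measurements is also proved.

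## 1. Introduction

Leggett (2003) considered theories in which each photon of a pair has a definite polarization and obeys the Malus law, while individual outcomes are fixed by hidden variables in a possibly non-local way. Such theories satisfy inequalities that quantum mechanics violates, and Gröblacher et al (2007) took the observed violation as evidence against realism. Laudisa (2008) objected that realism is not a premise of the Bell theorem in the first place, and that Bohmian mechanics is a standing counterexample to any general exclusion of non-local realism.

This objection tells us what a Leggett test fails to establish. To know what it does establish, we need to know exactly when a Leggett-type theory exists. I will prove the following, for experiments in which at least one of the two measurements has two outcomes.

(**i**) A single family of inequalities is necessary and sufficient for a Leggett-type theory with given subensembles, and it is the same whether realism is imposed or not (Theorem 1).

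(**ii**) For a pure state, the hidden states of the two subsystems must coincide, be diagonal in the Schmidt basis, be ordered like the Schmidt coefficients, and average to the reduced state. Conversely, every such assignment can be realized (Theorem 2).

(**iii**) A $d\times d$ maximally entangled state with visibility $V$ admits a theory with mean degree of polarization $\eta$ if and only if

$$V\le \frac12\left(1+\sqrt{1-\frac{d\,\eta^2}{4(d-1)}}\right)$$

(Theorem 3).

Section 2 reviews what is known, states the assumptions and proves (**i**). Section 3 treats pure states, for which strict correlations are available, and section 4 treats noisy states, for which they are not. Both sections include results for arbitrary measurements on both wings. Section 5 returns to the question of realism.

## 2. On the role of realism in the Leggett theorem

Branciard et al (2008) showed that Leggett inequalities follow from the Malus law and the positivity of probabilities alone. Their strongest inequality excludes a Leggett theory for the noisy singlet when $V>\sqrt3/2\approx0.866$ or, for degree of polarization $\eta$, when $V>\sqrt{1-\eta^2/4}$. Branciard (2013) constructed a Leggett theory for projective measurements when $V\le(1+1/\sqrt2)/2\approx0.854$, which leaves a gap. As to general measurements (POVMs), he wrote:

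> I conjecture that there is indeed a range of entangled Werner states that would still be compatible with that generalized version of crypto-nonlocality.

For noiseless maximally entangled states, hidden marginals that do not depend on the distant setting are known to be trivial (Branciard et al (2008), Colbeck, Renner (2008), Ghirardi, Romano (2012)). Sheng, Zhang, Chen (2025) derive corresponding inequalities in dimension $d$, without a converse. Navascués (2013) obtains a complete characterization, namely separability, but only after adding an assumption on post-selected states that Leggett does not make.

Less is known about other pure states. For qubits, Ghirardi, Romano (2013) show that non-trivial hidden marginals are possible when the Malus law is not imposed. Yang, Shi (2026) prove that the usual two-plane Leggett inequality is violated by a two-qubit pure state exactly when its concurrence exceeds about $0.896$. Of the remaining states they say ('CN' stands for crypto-nonlocal):

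> whether an explicit CN model can be constructed for these states remains an interesting open question.

Let us fix the framework. Each subsystem has Hilbert space $\mathbb C^d$, with $d\ge2$. A measurement is a finite family of effects (positive operators) summing to $1$. For a state $W$ put

$$P(E,F)=\operatorname{tr}[W(E\otimes F^{T})],\qquad D(E,F)=P(E,1-F)+P(1-E,F).$$

The transposition merely relabels the settings and hidden states of the second wing. $D$ is the probability that two yes-no measurements disagree.

An *ensemble* consists of a random variable $\lambda$, distributed independently of the settings, and of two density operators $\sigma=\sigma_\lambda$ and $\tau=\tau_\lambda$ depending measurably on it. Averages over $\lambda$ are written $\langle\cdot\rangle$. For measurements $\{E_i\}$ and $\{F_j\}$, a theory supplies probabilities $p_\lambda(i,j)$, measurable in $\lambda$, on which three conditions can be imposed.

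> **MALUS** – $\sum_jp_\lambda(i,j)=\operatorname{tr}\sigma E_i$ and $\sum_ip_\lambda(i,j)=\operatorname{tr}\tau F_j$.
>
> **ADEQUACY** – $\langle p_\lambda(i,j)\rangle=P(E_i,F_j)$.
>
> **REALISM** – There is a further variable $\xi$, also distributed independently of the settings, such that the outcomes are functions of $\lambda$, $\xi$ and the two settings, and $p_\lambda$ is their distribution given $\lambda$.

**REALISM** is meant here as it enters the Leggett derivation: pre-existing variables determine the outcomes, possibly in a contextual and non-local way. It implies outcome independence at the level of $(\lambda,\xi)$. A *Leggett theory* proper is one in which $\sigma$ and $\tau$ are pure.[^1]

Call an ensemble *admissible* for $W$ if **MALUS** and **ADEQUACY** can be met for every pair of measurements of which at least one has two outcomes. This covers all polarizer experiments and all projective measurements on qubits. Call it *fully admissible* if they can be met for every pair of measurements whatsoever.

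**Theorem 1.** *For any state and any ensemble the following are equivalent.*

*(a) The ensemble is admissible, by means of a theory that satisfies* **REALISM**.

*(b)* **MALUS** *and* **ADEQUACY** *can be met for all pairs of projective yes-no measurements.*

*(c) For all projectors $E,F$,*

$$P(E,F)\le\langle\min(\operatorname{tr}\sigma E,\operatorname{tr}\tau F)\rangle.\tag{1}$$

*If $\lambda$ takes only two values, these conditions imply full admissibility, again with* **REALISM**.

*Proof.* Clearly (a) implies (b). Also (b) implies (c), since a joint probability cannot exceed its marginals.

Assume (c). Every effect is a convex combination of projectors, $P$ is bilinear and the minimum is concave, so (1) holds for all effects. Applying it to $(E,1)$ and $(1-E,1)$ gives $\langle\operatorname{tr}\sigma E\rangle=P(E,1)$. Likewise $\langle\operatorname{tr}\tau F\rangle=P(1,F)$.

By symmetry it suffices to consider measurements $\{E_1,\dots,E_n\}$ and $\{F,1-F\}$. We need numbers $x_i=p_\lambda(i,\text{yes})$ such that

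$$0\le x_i\le\operatorname{tr}\sigma E_i,\qquad\sum_ix_i=\operatorname{tr}\tau F,\qquad\langle x_i\rangle=P(E_i,F).$$

We use the greedy construction of Edmonds (1970). For an ordering of the outcomes, let $E_{\le m}$ be the sum of the first $m$ effects and define

$$x_1+\dots+x_m=\min(\operatorname{tr}\sigma E_{\le m},\operatorname{tr}\tau F).$$

Each of the resulting $n!$ vectors meets the first two requirements. Given $g\in\mathbb R^n$, choose an ordering with $g_1\ge\dots\ge g_n$. Summation by parts and (1) give

$$\sum_ig_i\big(\langle x_i\rangle-P(E_i,F)\big)=\sum_{m<n}(g_m-g_{m+1})\Big[\langle\min(\operatorname{tr}\sigma E_{\le m},\operatorname{tr}\tau F)\rangle-P(E_{\le m},F)\Big]\ge0.$$

So no hyperplane strictly separates $(P(E_i,F))_i$ from the $n!$ averaged vectors, and it is a convex combination of them. The same combination of the vectors $x$ meets all three requirements.

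To obtain **REALISM**, use the standard device of taking $\xi$ uniform on $[0,1]$. Divide this interval into pieces of lengths $p_\lambda(i,j)$, and let the piece containing $\xi$ fix the outcomes. This proves (a).

Finally let $\lambda\in\{1,2\}$ have probabilities $w$ and $1-w$, with $0<w<1$, and take arbitrary measurements. Form a network with the following capacities:

- $w\operatorname{tr}\sigma_1E_i$ from the source to $i$;
- $P(E_i,F_j)$ from $i$ to $j$;
- $w\operatorname{tr}\tau_1F_j$ from $j$ to the sink.

Given a cut, let $E$ and $F$ be the sums of the effects on its source side. Its capacity is

$$w(1-\operatorname{tr}\sigma_1E)+P(E,1-F)+w\operatorname{tr}\tau_1F.$$

This is at least $w$, because (1) gives $P(E,1-F)\ge\langle(\operatorname{tr}\sigma E-\operatorname{tr}\tau F)_+\rangle$. The maximal flow equals the minimal cut (Ford, Fulkerson (1956)), so there is a flow $x_{ij}$ of value $w$. It saturates all source and sink edges. Put $p_1=x/w$ and $p_2=(P-x)/(1-w)$, and add $\xi$ as before. ∎

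When $\langle\sigma\rangle$ and $\langle\tau\rangle$ give the correct marginals, the identity $|x-y|=x+y-2\min(x,y)$ shows that (1) is equivalent to

$$\langle|\operatorname{tr}\sigma E-\operatorname{tr}\tau F|\rangle\le D(E,F).\tag{2}$$

For projective qubit measurements, the necessity of (2) is the starting point of Leggett (2003) and Branciard et al (2008), and its sufficiency underlies the model of Branciard (2013). The main task is now to solve (2) for the unknown ensemble.

## 3. MALUS in the strict correlation framework

Let

$$\psi=\sum_i\sqrt{r_i}\,e_i\otimes e_i,\qquad r_1\ge\dots\ge r_d\ge r_{d+1}=0.$$

Write $\rho=\operatorname{diag}(r_1,\dots,r_d)$ and $K=\sqrt\rho$, and take transposes in the Schmidt basis. Then, in the Hilbert-Schmidt norm,

$$P(E,F)=\operatorname{tr}(KEKF),\qquad D(E,F)=\|EK-KF\|^2.$$

Let $\Pi_k$ project on the span of $e_1,\dots,e_k$ and let $\delta_k=r_k-r_{k+1}$, so that $\rho=\sum_k\delta_k\Pi_k$.

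**Theorem 2.** *An ensemble is admissible for $\psi$ if and only if $\langle\sigma\rangle=\rho$ and, almost surely,*

$$\sigma=\tau=\operatorname{diag}(s_1,\dots,s_d)\quad\text{with}\quad s_1\ge\dots\ge s_d.$$

The existence part rests on a trace inequality.

**Lemma 1.** *For all projectors $E,F$,*

$$\operatorname{tr}(KEKF)\le\sum_k\delta_k\min(\operatorname{tr}\Pi_kE,\operatorname{tr}\Pi_kF).$$

*Proof.* Let $A$ be the sum of the $\delta_k\Pi_k$ over those $k$ with $\operatorname{tr}\Pi_kE\le\operatorname{tr}\Pi_kF$, and let $B$ be the sum over the remaining $k$. The right-hand side is then $\operatorname{tr}AE+\operatorname{tr}BF$. Moreover $A+B=K^2$, and both $A$ and $B$ are diagonal with non-negative, non-increasing entries.

Let $n(H)$ be the number of strictly positive eigenvalues of a Hermitian matrix $H$. We have

$$\operatorname{tr}[(KEK-B)F]\le\operatorname{tr}(KEK-B)_+=\int_0^\infty n(KEK-B-t)\,dt.\tag{3}$$

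We count eigenvalues in the manner of the Birman-Schwinger principle. Fix $t>0$ and put $M=(B+t)^{-1/2}KE$. The matrix $KEK-B-t$ is congruent to $MM^*-1$, and $MM^*$ has the same spectrum as $M^*M=E(A+B)(B+t)^{-1}E$. Since $M^*M$ vanishes on the kernel of $E$,

$$n(KEK-B-t)=n(M^*M-E)=n\big(E(A-t)(B+t)^{-1}E\big).$$

The indices with $A_{ii}>t$ form an initial segment. Hence there is $\beta\ge0$ such that $B_{ii}\ge\beta$ when $A_{ii}>t$, and $B_{ii}\le\beta$ otherwise. In both cases

$$\frac{A_{ii}-t}{B_{ii}+t}\le\frac{A_{ii}-t}{\beta+t}.$$

As $n$ is monotone in the operator order,

$$n(KEK-B-t)\le n\big(E(A-t)E\big)=n(EAE-t).$$

The integral of the last quantity over $t>0$ is $\operatorname{tr}AE$. Inserting this in (3) proves the lemma. ∎

*Proof of Theorem 2.* Suppose the ensemble has the stated form. Then $\sigma=\tau=\sum_kw_k\Pi_k$, where $w_k=s_k-s_{k+1}\ge0$ (with $s_{d+1}=0$) and $\langle w_k\rangle=\delta_k$. Therefore

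$$\langle\min(\operatorname{tr}\sigma E,\operatorname{tr}\tau F)\rangle\ge\sum_k\delta_k\min(\operatorname{tr}\Pi_kE,\operatorname{tr}\Pi_kF),$$

and Lemma 1 gives (1).

Conversely, suppose the ensemble is admissible, so that $\langle\sigma\rangle=\rho$. Let $X$ project on a unit eigenvector $x$ of $\rho$. Then $D(X,X)=0$, and (2) gives $\operatorname{tr}\sigma X=\operatorname{tr}\tau X$ almost surely.

Let $y\perp x$ be a unit vector and let $E$ project on $x\cos\varepsilon+y\sin\varepsilon$. We have

$$D(E,X)=\|(E-X)K\|^2\le2\sin^2\varepsilon$$

and, almost surely,

$$\operatorname{tr}\sigma E-\operatorname{tr}\tau X=\sin2\varepsilon\,\operatorname{Re}(x^*\sigma y)+\sin^2\varepsilon\,(y^*\sigma y-x^*\sigma x).$$

By (2), $\sin2\varepsilon\,\langle|\operatorname{Re}(x^*\sigma y)|\rangle\le3\sin^2\varepsilon$. Letting $\varepsilon\downarrow0$, and repeating with $iy$ in place of $y$, we obtain $x^*\sigma y=0$ almost surely. The same argument applies to $\tau$.

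The finitely many choices $x=e_i$, $y=e_j$ show that $\sigma$ and $\tau$ are almost surely diagonal and equal. It remains to order their entries $s_i$.

- If $r_i=r_j$, take $x,y=(e_i\pm e_j)/\sqrt2$. Then $x^*\sigma y=0$ means $s_i=s_j$.
- If $r_i>r_j$, let $E$ project on $e_i+e_j$ and $F$ on $K(e_i+e_j)$. Then $P(E,1-F)=0$, so $\operatorname{tr}\sigma E\le\operatorname{tr}\tau F$ almost surely. This reads
$$\frac{s_i+s_j}{2}\le\frac{r_is_i+r_js_j}{r_i+r_j},$$
that is, $s_i\ge s_j$. ∎

Every pure state thus has a finest admissible ensemble: with probability $k\delta_k$, both subsystems are in the state $\Pi_k/k$. Every admissible hidden state is a mixture of these.[^2]

**Corollary 1.** *The largest probability with which $\sigma$ can be pure in an admissible ensemble for $\psi$ is $r_1-r_2$. It is attained by a fully admissible ensemble. In particular, a pure state admits a Leggett theory if and only if it is a product state.*

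*Proof.* By Theorem 2, a pure $\sigma$ must equal $\Pi_1$, and then $w_1=1$. Since $w_1\ge0$ always, this has probability at most $\langle w_1\rangle=r_1-r_2$, which is less than $1$ for entangled $\psi$.

For attainment, take $\sigma=\tau=\Pi_1$ with probability $\delta_1$, and $\sigma=\tau=(\rho-\delta_1\Pi_1)/(1-\delta_1)$ otherwise. This two-valued ensemble is admissible by Theorem 2, hence fully admissible by Theorem 1. If $\delta_1$ is $0$ or $1$, simply take $p_\lambda=P$. ∎

The question of Yang and Shi therefore has a negative answer for every non-zero concurrence.

For qubits this can also be seen from a finite inequality, obtained by allowing unequal angles in the construction of Branciard et al (2008). In terms of the hidden Bloch vectors $\mathbf u,\mathbf v$ and the correlation function $C$, (2) reads $\langle|\mathbf u\cdot\mathbf a-\mathbf v\cdot\mathbf b|\rangle\le1-C(\mathbf a,\mathbf b)$. Put

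$$(\mathbf n_1,\mathbf n_2,\mathbf n_3)=(\mathbf x,\mathbf y,\mathbf z),\qquad(\mathbf b_1,\mathbf b_2,\mathbf b_3)=(\mathbf z,\mathbf z,\mathbf x),\qquad\mathbf a_k^\pm=\mathbf b_k\cos\varphi_k\pm\mathbf n_k\sin\varphi_k,$$

with $0<\varphi_k<\pi/2$. The triangle inequality and $\sum_k|\mathbf u\cdot\mathbf n_k|\ge1$ give, for every Leggett theory,

$$\sum_{k=1}^3\frac{2-C(\mathbf a_k^+,\mathbf b_k)-C(\mathbf a_k^-,\mathbf b_k)}{2\sin\varphi_k}\ge1.$$

A pure state of concurrence $\kappa$ has correlation matrix $\operatorname{diag}(\kappa,\kappa,1)$ in our convention. The left-hand side is then

$$\tan\frac{\varphi_1}2+\tan\frac{\varphi_2}2+\frac{1-\kappa\cos\varphi_3}{\sin\varphi_3},$$

whose infimum $\sqrt{1-\kappa^2}$ is below $1$ whenever $\kappa>0$.

## 4. MALUS in the non-strict correlation framework

Consider now $W_V=V\Phi+(1-V)\,1/d^2$, where $\Phi$ is the maximally entangled state and $0\le V\le1$. For $d=2$ these are the Werner states, up to a local unitary. We have

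$$P(E,F)=\frac Vd\operatorname{tr}EF+\frac{1-V}{d^2}\operatorname{tr}E\operatorname{tr}F.$$

As in Branciard et al (2008) and Sheng, Zhang, Chen (2025), we allow partially polarized hidden states

$$\sigma=\eta_1uu^*+\frac{1-\eta_1}{d},\qquad\tau=\eta_2vv^*+\frac{1-\eta_2}{d}.\tag{4}$$

The unit vectors $u,v$ and the degrees $\eta_1,\eta_2\in[0,1]$ may have any joint distribution. The *mean degree of polarization* is $\eta=\langle\eta_1+\eta_2\rangle/2$. Leggett theories are those with $\eta=1$, and for qubits every ensemble has the form (4).

**Theorem 3.** *Let $0\le\eta\le1$. The state $W_V$ has an admissible ensemble of the form (4) with mean degree $\eta$ if and only if*

$$V\le V_d(\eta):=\frac12\left(1+\sqrt{1-\frac{d\,\eta^2}{4(d-1)}}\right).$$

Thus $V_2(1)=(1+1/\sqrt2)/2$, which closes the gap described in section 2 and shows that the model of Branciard (2013) is optimal. The threshold $V_d(1)$ increases with $d$, towards $(2+\sqrt3)/4\approx0.933$.

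I write $\mathbb E$ for averages over auxiliary random variables. Let $x_1,\dots,x_d$ be independent exponential variables of mean $1$. The squared moduli of the components of a uniformly random unit vector $u$ are distributed as the ratios $x_i/\sum_jx_j$, and these ratios are independent of the sum. Hence, for Hermitian $H$ with eigenvalues $h_i$,

$$d\,\mathbb E|u^*Hu|=\mathbb E\Big|\sum_ih_ix_i\Big|.\tag{5}$$

For unit vectors let $\Delta(a,b)=\sqrt{1-|a^*b|^2}$. The matrix $aa^*-bb^*$ has eigenvalues $\pm\Delta(a,b)$ and otherwise zeros, and $\mathbb E|x_1-x_2|=1$. Therefore

$$\mathbb E\big||a^*u|^2-|b^*u|^2\big|=\Delta(a,b)/d.\tag{6}$$

The difficulty in the necessity proof is that $u$ and $v$ may differ. The next lemma shows that for nearby settings this never helps.

**Lemma 2.** *Let $\Delta(a,b)=s$ with $s^2\le1/5$, and let $U$ be a Haar-distributed unitary. For any unit vectors $u,v$, the variables $X=|u^*Ua|^2$ and $Y=|v^*Ub|^2$ are exchangeable, and $\mathbb E|X-Y|\ge s/d$.*

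*Proof.* Any two rays are exchanged by a unitary reflection. Multiply $U$ on the left by the reflection for $u,v$ and on the right by that for $a,b$. This preserves the Haar measure and exchanges $X$ and $Y$.

Let $r=\Delta(u,v)$. The ray $v'=U^*v$ is uniform and, given $v'$, the ray $u'=U^*u$ is uniform among those at distance $r$ from $v'$. Let $a'$ be uniform among the rays at distance $r$ from $a$, independently of $v'$.

Given $v'$, the reflection exchanging $a$ and $v'$ shows that $X=|a^*u'|^2$ has the same distribution as $|a'^*v'|^2$, while $Y=|b^*v'|^2$ is fixed. Averaging over $v'$ by means of (6), we get

$$\mathbb E|X-Y|=\mathbb E\,\Delta(a',b)/d.$$

Up to phases, $b=\sqrt{1-s^2}\,a+se$ and $a'=\sqrt{1-r^2}\,a+r\omega$, where $e$ and $\omega$ are unit vectors orthogonal to $a$ and $\omega$ is uniform. Put

$$t=\operatorname{Re}(e^*\omega),\qquad p=s\sqrt{1-r^2},\qquad q=r\sqrt{1-s^2}.$$

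Phase invariance gives $\mathbb Et=0$ and $\mathbb Et^2\le1/2$. Since $|e^*\omega|\le1$,

$$\Delta(a',b)^2\ge p^2+q^2-2pqt=(p-qt)^2+q^2(1-t^2).$$

Apply the Jensen inequality to the Euclidean norm on $\mathbb R^2$, and use $\mathbb E\sqrt{1-t^2}\ge\mathbb E(1-t^2)\ge1/2$. We obtain

$$\big(\mathbb E\,\Delta(a',b)\big)^2\ge p^2+\frac{q^2}4=s^2+\frac{r^2(1-5s^2)}4\ge s^2.\qquad∎$$

*Proof of Theorem 3: necessity.* Let $E_U$ and $F_U$ project on $Ua$ and $Ub$, with $a,b$ as in Lemma 2. For fixed $\lambda$ put $\tilde X=X-1/d$ and $\tilde Y=Y-1/d$, so that

$$\operatorname{tr}\sigma E_U-\operatorname{tr}\tau F_U=\eta_1\tilde X-\eta_2\tilde Y.$$

By exchangeability and the triangle inequality,

$$2\,\mathbb E|\eta_1\tilde X-\eta_2\tilde Y|=\mathbb E|\eta_1\tilde X-\eta_2\tilde Y|+\mathbb E|\eta_1\tilde Y-\eta_2\tilde X|\ge(\eta_1+\eta_2)\,\mathbb E|X-Y|.$$

Lemma 2 and (2) now yield a Leggett-type inequality:

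$$\mathbb E\,D(E_U,F_U)\ge\frac{\eta s}d\qquad(s^2\le1/5).\tag{7}$$

For $W_V$ it reads

$$2Vs^2+2(1-V)\frac{d-1}d\ge\eta s.$$

Suppose $V>V_d(\eta)$. Then $V>3/4$, so $s=\eta/(4V)<1/3$ is an allowed value. Substituting it gives $16V(1-V)\ge d\eta^2/(d-1)$. This implies $V\le V_d(\eta)$, a contradiction.

*Sufficiency.* At $V=0$ we can take independent uniform $u,v$, degrees $\eta_1=\eta_2=\eta$ and product probabilities. Mixing theories mixes visibilities, so it is enough to treat $V=V_d(\eta)$. At this value

$$V\ge\frac12,\qquad16V(1-V)=\frac{d\eta^2}{d-1}.\tag{8}$$

Take $u=v$ uniform, as Branciard does for qubits, and $\eta_1=\eta_2=\eta$. The marginals are correct, and we must verify (2) for projectors $E,F$ of arbitrary ranks $k,l$. By symmetry assume $m=k-l\ge0$.

The space splits into orthogonal subspaces invariant under both projectors, each either of dimension one, or of dimension two with both projectors of rank one (Halmos (1969)). So the spectrum of $H=E-F$ consists of $m$ eigenvalues $1$, some pairs $\pm h_j$ with $0<h_j\le1$, and zeros. With $S^2=\sum_jh_j^2$, we have $\operatorname{tr}H^2=m+2S^2$ and

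$$d\,D(E,F)=m+2VS^2+2(1-V)\frac{l(d-k)}d.\tag{9}$$

Let $\Gamma$ be a sum of $m$ exponential variables and let $Z=\sum_jh_j(x_j-x_j')$, all the exponentials being independent with mean $1$. By (5),

$$d\,\langle|\operatorname{tr}\sigma H|\rangle\le\eta\,\mathbb E|\Gamma+Z|+(1-\eta)m.\tag{10}$$

*Case $m\ge1$.* An exponential variable $x$ has density at most $1$, so $\mathbb E(z-x)_+\le z_+^2/2$ for every real $z$. The variable $Z$ is symmetric with variance $2S^2$, and $\Gamma$ contains at least one exponential. Hence

$$\mathbb E|\Gamma+Z|=m+2\,\mathbb E(-Z-\Gamma)_+\le m+\mathbb E\big[(-Z)_+^2\big]=m+S^2.$$

Since $V\ge1/2$, (10) is bounded by (9).

*Case $m=0$.* The inequality of the arithmetic and geometric means, together with (8), gives

$$d\,D(E,F)\ge4S\sqrt{V(1-V)\frac{k(d-k)}d}=\eta S\sqrt{\frac{k(d-k)}{d-1}}.$$

It therefore suffices to show that $\mathbb E|Z|\le S\sqrt{k(d-k)/(d-1)}$.

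- If $k=0$ or $k=d$, then $Z=0$.
- If $k=1$ or $k=d-1$, then $H$ has rank at most two, and $\mathbb E|Z|=S$.
- If $2\le k\le d-2$, then $k(d-k)/(d-1)\ge4/3$. Now $x-x'$ has the same distribution as $\sqrt{2x}\,g$ with $g$ an independent standard Gaussian, since both have characteristic function $1/(1+t^2)$. Consequently
$$\mathbb E|Z|=\sqrt{\frac2\pi}\;\mathbb E\sqrt{2\sum_jh_j^2x_j}\le S\sqrt{\frac4\pi}\le S\sqrt{\frac43}.$$

Thus (2) always holds, and Theorem 1 completes the proof. ∎

Inequality (7) cannot be improved. By (6), it is an equality for the ensemble just used when the outcomes are made to agree as often as **MALUS** allows. For qubit settings at an angle $\varphi$ on the Bloch sphere, with $\sin^2(\varphi/2)\le1/5$, it bounds the rotation-averaged correlation by $1-\eta\sin(\varphi/2)$. The corresponding bound of Branciard et al (2008) is the weaker $1-(\eta/2)\sin\varphi$.

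Finitely many settings suffice for any given $V>V_d(\eta)$. Indeed, the distributions of $(u,v,\eta_1,\eta_2)$ with mean degree $\eta$ form a weakly compact set, and each instance of (1) defines a closed subset. If all these subsets have empty intersection, so do finitely many.

Let us turn to arbitrary measurements on both wings. Since $W_V$ is entangled for $d=2$ and $V>1/3$ (Werner (1989)), the following proves the conjecture of Branciard.

**Proposition 1.** *For $d=2$ and $V\le3/8$, the state $W_V$ has a fully admissible ensemble of pure states.*

*Proof.* By mixing, it suffices to treat $V=3/8$. By splitting effects, it suffices to treat effects of rank one. Let them have unit Bloch vectors $\mathbf a_i,\mathbf b_j$ and traces $2p_i,2q_j$, so that

$$\sum_ip_i=\sum_jq_j=1,\qquad\sum_ip_i\mathbf a_i=\sum_jq_j\mathbf b_j=0.$$

Give both subsystems the same uniformly distributed Bloch vector $\mathbf u$. We need marginals $p_i(1+\mathbf a_i\cdot\mathbf u)$ and $q_j(1+\mathbf b_j\cdot\mathbf u)$, and average probabilities $p_iq_j(1+\frac38\mathbf a_i\cdot\mathbf b_j)$.

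Let $\mathcal T$ be the compact convex set of real symmetric $3\times3$ matrices with spectrum in $[1/4,3/4]$. For unit vectors put $s=|\mathbf a-\mathbf b|/2$ and $c=|\mathbf a+\mathbf b|/2$. For $T\in\mathcal T$,

$$\mathbf a\cdot T\mathbf b\le\tfrac34c^2-\tfrac14s^2=\tfrac34-s^2\le1-s,$$

and replacing $\mathbf b$ by $-\mathbf b$ gives $\mathbf a\cdot T\mathbf b\ge c-1$.

The distinct numbers $1-s$ and $c-1$ are the averages of $1-|\mathbf u\cdot(\mathbf a-\mathbf b)|$ and $|\mathbf u\cdot(\mathbf a+\mathbf b)|-1$. So a unique convex combination $\gamma_{\mathbf u}(\mathbf a,\mathbf b)$ of these two functions has average $\mathbf a\cdot T\mathbf b$. It is even in $\mathbf u$ and continuous in $T$. The two functions are the extreme correlations allowed by positivity, so

$$\tfrac14\big(1+\alpha\,\mathbf a\cdot\mathbf u+\beta\,\mathbf b\cdot\mathbf u+\alpha\beta\,\gamma_{\mathbf u}(\mathbf a,\mathbf b)\big)\tag{11}$$

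is a probability distribution on signs $\alpha,\beta=\pm1$.

We now adapt the accept-or-replace device of Barrett (2002).

1. Draw trial indices independently from $p$ and $q$.
2. Draw $(\alpha,\beta)$ from (11) for the corresponding directions.
3. A wing with sign $+$ outputs its trial index. A wing with sign $-$ outputs a fresh independent sample from its required marginal.

Given $\mathbf u$, the first wing accepts index $i$ with probability $p_i(1+\mathbf a_i\cdot\mathbf u)/2$, and rejects with probability $1/2$. The second wing behaves likewise, so **MALUS** holds.

Let $f(\mathbf u)$ be the probability that both wings reject. It is even, lies in $[0,1/2]$ and has average $1/4$. Put $N=\langle f(\mathbf u)\,\mathbf u\mathbf u^T\rangle$. Using $\langle\mathbf u\mathbf u^T\rangle=1/3$, the evenness of $\gamma$ and $f$, and the constraints on $p$ and $q$, the contributions to the average probability of $(i,j)$, divided by $p_iq_j$, are:

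- $\frac14(1+\mathbf a_i\cdot T\mathbf b_j)$ from the signs $(+,+)$;
- $\frac14(1+\frac13\mathbf a_i\cdot\mathbf b_j)$ from each of $(+,-)$ and $(-,+)$;
- $\frac14+\mathbf a_i\cdot N\mathbf b_j$ from $(-,-)$.

Their sum is $1+\mathbf a_i\cdot(\frac14T+\frac16+N)\mathbf b_j$.

For a unit vector $\mathbf e$, the variable $\mathbf e\cdot\mathbf u$ is uniform on $[-1,1]$. Under the constraints on $f$, the quantity $\mathbf e\cdot N\mathbf e$ is smallest when $f=1/2$ on $|\mathbf e\cdot\mathbf u|<1/2$, and largest when $f=1/2$ on the complement. Hence the spectrum of $N$ lies in $[1/48,7/48]$.

The continuous map $T\mapsto\frac56-4N$ therefore sends $\mathcal T$ into itself, and has a fixed point by the Brouwer theorem. At that point $\frac14T+\frac16+N=\frac38$. The fixed point may depend on the two measurements, but the ensemble does not. ∎

## 5. On the significance of Leggett-type tests

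Let LI stand for the inequalities (1), for some ensemble of pure states distributed independently of the settings, and let **MALUS** refer to such an ensemble. The logic of a Leggett test is then:

| | | |
|---|---|---|
| **1.** | MALUS → LI | [Theorem 1] |
| **2.** | QM → ¬ LI | [Corollary 1 or Theorem 3] |
| **3.** | QM | [Assumption] |
| ∴ | ¬ MALUS | |

That **REALISM** is absent from one derivation would leave open that some other test might be sensitive to it. The converse direction of Theorem 1 excludes this: whatever can be reproduced under **MALUS** can be reproduced under **MALUS** and **REALISM** together.

It is also essential that **MALUS** is imposed on both wings. For any state, take a pure ensemble averaging to the reduced state of the first wing. Draw $i$ with probability $\operatorname{tr}\sigma E_i$, and then $j$ with probability $P(E_i,F_j)/P(E_i,1)$. After adding $\xi$, this familiar sequential scheme is realistic, obeys the Malus law on the first wing and reproduces all the quantum statistics.

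These results confirm the central thesis of Laudisa (2008), and they qualify it in two respects. First, he suggests that the conflict with quantum mechanics might be blamed on outcome independence. It cannot: condition (b) of Theorem 1 does not assume outcome independence, condition (a) implies it, and the two are equivalent.

Second, he regards realistic theories as excluded in advance by the Kochen-Specker theorem, if realism means that measurements passively reveal values. On the reading that the Leggett derivation actually uses, the class is far from empty. In every dimension it contains theories with pure hidden states for all visibilities up to $V_d(1)>0.85$, for the experiments covered by Theorem 3.

## Conclusions

A Leggett test constrains the individual quantum states that can be ascribed to the members of a pair, and this constraint has been determined exactly in two settings. For a pure state, definite individual states can be ascribed to a fraction $r_1-r_2$ of the pairs and to no larger fraction. For a noisy maximally entangled state, a mean degree of polarization $\eta$ is possible exactly up to visibility $V_d(\eta)$. Neither boundary moves when realism is added or withdrawn.

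The impossibility statements use only projective yes-no measurements, so they hold for any larger class. The existence statements of Theorems 2 and 3 require two outcomes on one wing, whereas Corollary 1 and Proposition 1 carry no such restriction. I have not determined the exact boundary in general when both wings have three or more outcomes. For two-qubit Werner states it lies between $3/8$ and $(1+1/\sqrt2)/2$.

[^1]: With mixed hidden states allowed, **MALUS** is a weak requirement. For $d\ge3$, every probability assignment to projectors that is additive on orthogonal families has the form $\operatorname{tr}\sigma E$ (Gleason (1957)). Theorem 2 therefore covers all hidden marginals for projective measurements that are non-contextual and independent of the distant setting.

[^2]: The weights $k\delta_k$ also occur in optimal entanglement concentration (Hardy (1999)). For two qubits, $r_1-r_2$ is also the largest weight of a Bell-local component under projective measurements (Portmann, Branciard, Gisin (2012)). That is a different problem, since a local component need not obey the Malus law and a Malus component need not be local.

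## References

1. Barrett J. (2002), "Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality", *Physical Review A* **65**, 042302.
2. Bell J.S. (1981), "Bertlmann's socks and the nature of reality", *Journal de Physique* **42**, C2, pp. 41-61.
3. Bell J.S. (1982), "On the impossible pilot wave", *Foundations of Physics* **12**, pp. 989-999.
4. Branciard C. (2013), "Not all entangled states violate Leggett's crypto-nonlocality", arXiv:1305.4671.
5. Branciard C., Brunner N., Gisin N., Kurtsiefer C., Lamas-Linares A., Ling A., Scarani V. (2008), "Testing quantum correlations versus single-particle properties within Leggett's model and beyond", *Nature Physics* **4**, pp. 681-685.
6. Colbeck R., Renner R. (2008), "Hidden variable models for quantum theory cannot have any local part", *Physical Review Letters* **101**, 050403.
7. Edmonds J. (1970), "Submodular functions, matroids, and certain polyhedra", in *Combinatorial Structures and Their Applications*, Gordon and Breach, New York, pp. 69-87.
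8. Ford L.R., Fulkerson D.R. (1956), "Maximal flow through a network", *Canadian Journal of Mathematics* **8**, pp. 399-404.
9. Ghirardi G.C., Romano R. (2012), "A general theorem on local parts of hidden variable models", arXiv:1203.4687.
10. Ghirardi G.C., Romano R. (2013), "Ontological models predictively inequivalent to quantum theory", arXiv:1301.2695.
11. Gleason A.M. (1957), "Measures on the closed subspaces of a Hilbert space", *Journal of Mathematics and Mechanics* **6**, pp. 885-893.
12. Gröblacher S., Paterek T., Kaltenbaek R., Brukner Č., Żukowski M., Aspelmeyer M., Zeilinger A. (2007), "An experimental test of non-local realism", *Nature* **446**, pp. 871-875.
13. Halmos P.R. (1969), "Two subspaces", *Transactions of the American Mathematical Society* **144**, pp. 381-389.
14. Hardy L. (1999), "Method of areas for manipulating the entanglement properties of one copy of a two-particle pure entangled state", *Physical Review A* **60**, 1912.
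15. Laudisa F. (2008), "Non-local realistic theories and the scope of the Bell theorem", *Foundations of Physics* **38**, pp. 1110-1132.
16. Leggett A.J. (2003), "Nonlocal hidden-variable theories and quantum mechanics: an incompatibility theorem", *Foundations of Physics* **33**, pp. 1469-1493.
17. Navascués M. (2013), "The physics of crypto-nonlocality", arXiv:1303.5124.
18. Portmann S., Branciard C., Gisin N. (2012), "Local content of all pure two-qubit states", *Physical Review A* **86**, 012104.
19. Sheng J., Zhang D., Chen L. (2025), "Crypto-nonlocality in arbitrarily dimensional systems", arXiv:2501.03123.
20. Werner R.F. (1989), "Quantum states with Einstein-Podolsky-Rosen correlations admitting a hidden-variable model", *Physical Review A* **40**, pp. 4277-4281.
21. Yang J.-C., Shi Y. (2026), "Leggett inequality is violated by a two-qubit pure state if and only if its concurrence is larger than 0.8960", arXiv:2612.05841.
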